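\documentclass[11pt,reqno]{article}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gs}{\mathbb{G}_a^{\sharp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\ARings}{\mathrm{ARings}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Maps}{\mathrm{Maps}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{\large\textbf{RECONSTRUCTION OF THE DE RHAM STACK\\ FROM THE POINCAR\'E LEMMA}}
\author{Claude}
\date{Autonomous unpublished manuscript}

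\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mondal's theorem that the right adjoint of de Rham cohomology, restricted to ordinary algebras, is the ring stack $\Cone(\Gs\to\Ga)$. The proof rests on the divided power Poincar\'e lemma in one variable, and it works over any commutative ring.
\end{abstract}

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$. In Drinfeld's stacky approach \cite{Dri18}, the de Rham cohomology of all smooth $k$-schemes is produced from one ring stack, $\Ga^{\dR}=\Cone(\Gs\to\Ga)$. Answering a question of Illusie, Mondal \cite{Mon22} showed that one can also go back: as a functor to $E_\infty$-algebras, de Rham cohomology has a right adjoint, whose restriction to ordinary $k$-algebras is $\Ga^{\dR}$.

Mondal constructs a map from $\Ga$ to this right adjoint and finds its kernel by a computation of Bhatt in derived de Rham cohomology. To see that the resulting map from the cone is an equivalence, he bounds the cohomological dimension of $\Ga^{\dR}$ by Cartier duality, shows that the structure sheaf is a compact generator of the derived category, compares its cohomology with the de Rham complex, and applies Tannaka duality.

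Here we replace all of these steps by one observation. As a module over its own de Rham complex, $k[x]$ has an explicit resolution with a basis $1,t,t^{[2]},\dots$ lying entirely in degree zero. Base change along an arbitrary $E_\infty$-map to an ordinary ring turns this resolution into a free module, so Mondal's map is a flat cover. Base change along the projection to $k[x]$ gives the \v{C}ech nerve of the cover. Apart from the formalism of $\infty$-categories needed to state the theorem, we use:
\begin{enumerate}[noitemsep]
\item the rule $\frac{d}{dt}t^{[n]}=t^{[n-1]}$ for divided powers;
\item exactness of the Amitsur complex of a faithfully flat ring map.
\end{enumerate}
\emph{The result is Theorem~\ref{main}.} It holds with $k$ replaced by any commutative ring.

\subsection{Earlier work}
The theorem over a perfect field, and the map $H$ below, are from \cite{Mon22}. Related results use cosimplicial or derived rings in place of $E_\infty$-algebras. Li and Mondal \cite[\S2]{LM21} show that $\Ga^{\dR}$ is an affine stack in the sense of To\"en \cite{Toe06}. Bhatt and Lurie \cite[Theorem~7.17]{BL22} show that the relative prismatization of an affine formal scheme is corepresented by its prismatic cohomology. Holeman \cite{Hol23} gives another proof of that result, and Sahai \cite{Sah25} proves a Nygaard filtered version.

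The plan of deducing such a statement from a flat cover is not new. Sahai, building on Bhatt--Lurie, uses the cover induced by $k[x]\to k[x^{1/p^\infty}]$. Flatness for coconnective rings is studied by Lurie \cite[\S4]{DAG8} and by Mathew and Mondal \cite{MM}. Our resolution is classical too: it is the complex of the crystalline Poincar\'e lemma \cite[\S6]{BO78}, and an instance of Tate's adjunction of a divided power variable \cite{Tat57}. Lemma~\ref{key}(b) is a form of the computation credited to Bhatt in \cite{Mon22}. Our contribution is to use this one resolution to obtain both the cover and its \v{C}ech nerve, with no Frobenius, conjugate filtration or prismatic input. None of the results mentioned in this subsection is assumed below.

\subsection{Warning}
Over a general ring, de Rham cohomology means the derived theory without Hodge or $p$-adic completion. Over $\mathbb{Q}$, both sides of Theorem~\ref{main} are the zero ring, so the theorem does not concern Simpson's de Rham stack.

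\subsection{Notations and categorical prerequisites}\label{not}
\begin{enumerate}
\item From now on $k$ is any commutative ring. We write $\Alg_k$ for the category of ordinary $k$-algebras, $\Poly_k$ for its full subcategory of finitely generated polynomial algebras, and $\mathcal S$ for the $\infty$-category of spaces.

\item An animated $k$-algebra $R$ is a functor $\Poly_k^{\mathrm{op}}\to\mathcal S$ preserving finite products, namely $P\mapsto\Maps(P,R)$. These form the $\infty$-category $\ARings_k$. The underlying space of $R$ is its value on $k[x]$. Taking underlying spaces detects equivalences and preserves limits and geometric realizations \cite[\S5.5.8]{HTT}.

\item We write $\CAlg_k$ for the $\infty$-category of $E_\infty$-algebras over $k$. Its limits are computed in $D(k)$, its pushouts are relative tensor products, and its objects concentrated in degree $0$ form the full subcategory $\Alg_k$ \cite[\S\S3.2, 7.1]{HA}. A commutative dg algebra defines an object of $\CAlg_k$, and its dg modules define modules over that object. Tensor products are derived.

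\item A \emph{ring stack} is a functor $\Alg_k\to\ARings_k$. An example is $\Ga\colon B\mapsto B$. Sheaves are taken in the fpqc topology. Since sheafification preserves finite products, it can be computed on underlying spaces.

\item Let $k\langle t\rangle$ be the divided power algebra, with basis $t^{[n]}$ for $n\ge0$. Then $\Gs=\Spec k\langle t\rangle$ is a $\Ga$-module, and $t$ defines a linear map $\delta\colon\Gs\to\Ga$. We recall the definition of its cone from \cite[\S\S2.1--2.2]{LM21}; see also \cite{Dri21}. Make $C_1=\Ga\times\Gs$ a $k$-algebra scheme by
\[
(b,g)(b',g')=(bb',\ bg'+b'g+\delta(g)g').
\]
Regard $(b,g)$ as an arrow from $b$ to $b+\delta(g)$, and compose arrows by adding second coordinates. The nerve of this groupoid is a simplicial $k$-algebra scheme $C_\bullet$, with $C_n\cong\Ga\times(\Gs)^n$. The ring stack $\Cone(\Gs\to\Ga)$ is the sheafification of $B\mapsto|C_\bullet(B)|$. The simplicial ring $C_\bullet(B)$ depends only on the ring $B$, not on $k$.
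\end{enumerate}

\section{The right adjoint as a quotient of the affine line}

Let $\dR\colon\ARings_k\to\CAlg_k$ be the left Kan extension of the functor $P\mapsto\Omega^*_{P/k}$ on $\Poly_k$. Since $\Omega^*_{P\otimes Q/k}\simeq\Omega^*_{P/k}\otimes_k\Omega^*_{Q/k}$, the functor $\dR$ preserves colimits \cite[Proposition~5.5.8.15]{HTT}. It therefore has a right adjoint $\dR^\vee$, whose restriction to $\Alg_k$ is a ring stack $\dR^\vee_\circ$. For $P\in\Poly_k$ and $B\in\Alg_k$, adjunction gives
\begin{equation}\label{adj}
\Maps_{\ARings_k}\bigl(P,\dR^\vee_\circ(B)\bigr)\simeq\Maps_{\CAlg_k}(\Omega^*_{P/k},B).
\end{equation}

In \cite{Mon22}, the Kan extension is taken from smooth algebras. This gives the same functor, because in characteristic $p$ the natural map $\dR(R)\to\Omega^*_{R/k}$ is an equivalence for smooth $R$ \cite[Corollary~3.10]{Bha12}. That fact serves only to match the definitions; the proof below uses just \eqref{adj}.

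\begin{theorem}\label{main}
For every commutative ring $k$, there is a natural isomorphism of ring stacks
\[
\dR^\vee_\circ\simeq\Cone(\Gs\to\Ga).
\]
\end{theorem}

\begin{proof}
Put $F=\dR^\vee_\circ$ and $A=\Omega^*_{k[x]/k}$. By \eqref{adj}, precomposition with the projections $\Omega^*_{P/k}\to P$ defines a map of ring stacks $H\colon\Ga\to F$. On underlying spaces it is the map
\[
B=\Maps_{\CAlg_k}(k[x],B)\longrightarrow\Maps_{\CAlg_k}(A,B)=F(B)
\]
induced by the projection $A\to k[x]$. We need two facts about this projection, both proved in Section~\ref{poincare}.

\begin{lemma}\label{key}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item Let $A\to B$ be any map in $\CAlg_k$ with $B\in\Alg_k$. Then $B\otimes_Ak[x]$ is an ordinary, faithfully flat $B$-algebra.
\item There is an equivalence $k[x]\otimes_Ak[x]\simeq k[x]\langle t\rangle$ in $\CAlg_k$ under which the two maps from $k[x]$ send $x$ to $x$ and to $x+t$, respectively.
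\end{enumerate}
\end{lemma}

Let $N_\bullet$ be the \v{C}ech nerve of $H$ in ring stacks, so that $N_n=\Ga\times_F\dots\times_F\Ga$ with $n+1$ factors.

\begin{lemma}\label{cover}
The natural map $|N_\bullet|\to F$ exhibits $F$ as the sheafification of $|N_\bullet|$.
\end{lemma}

\begin{proof}
The inclusion $\Alg_k\to\CAlg_k$ is a sheaf, by exactness of the Amitsur complex. Since $\dR^\vee$ preserves limits, $F$ is a sheaf.

As for the \v{C}ech nerve of any map of spaces, $|N_\bullet(B)|\to F(B)$ is the inclusion of those components which meet the image of $H$. So it suffices to show that every point $f\in F(B)$ lifts along $H$ locally. View $f$ as a map $A\to B$, and put $B'=B\otimes_Ak[x]$. By Lemma~\ref{key}(a), $B\to B'$ is an fpqc cover. By construction, the composite $A\to B\to B'$ factors through $k[x]$, and this is the required lift.
\end{proof}

\begin{lemma}\label{nerve}
There is a natural isomorphism $C_\bullet\simeq N_\bullet$ of simplicial ring stacks.
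\end{lemma}

\begin{proof}
By Lemma~\ref{key}(b), on underlying spaces we have
\[
N_1(B)=\Maps_{\CAlg_k}\bigl(k[x]\otimes_Ak[x],B\bigr)=B\times\Gs(B)=C_1(B),
\]
and the two projections to $B$ send $(b,g)$ to $b$ and to $b+\delta(g)$. Taking iterated fibre products over $\Ga$, we get isomorphisms of schemes $\varphi_n\colon C_n\to N_n$, with $\varphi_0=\mathrm{id}$, which commute with the vertex maps to $\Ga^{n+1}$. In particular, $N_\bullet(B)$ is a simplicial object of the ordinary category $\Alg_k$. It remains to match the ring structures and the simplicial structures.

Suppose first that $k=\Z$. If $B$ is torsion-free, then $\delta$ is injective on $\Gs(B)$, because $n!\,t^{[n]}=t^n$. The vertex maps then identify $C_\bullet(B)$ and $N_\bullet(B)$ with the same simplicial subring of $B^{\bullet+1}$. Thus $\varphi$ is a map of simplicial rings on torsion-free $B$. Now the compatibility of $\varphi$ with a face, a degeneracy, $0$, $1$, addition or multiplication is an equality of two morphisms with source $\Spec\Z$, $C_n$ or $C_n\times C_n$. Each source is the spectrum of a torsion-free ring, so the equality holds on its universal point. Hence it holds for all $B$.

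For general $k$, we have $\Omega^*_{k\otimes P/k}\simeq k\otimes_\Z\Omega^*_{P/\Z}$, naturally in $P\in\Poly_\Z$. By \eqref{adj}, the map of animated rings underlying $H\colon B\to F(B)$ is therefore the one obtained by working over $\Z$. The previous paragraph gives a natural isomorphism of simplicial rings $C_\bullet(B)\cong N_\bullet(B)$ which is the identity in degree $0$. It is $k$-linear, since the structure map from $k$ to a simplicial $k$-algebra factors through degree $0$.
\end{proof}

By Lemmas~\ref{cover} and~\ref{nerve}, $F$ is the sheafification of $|C_\bullet|$, which is $\Cone(\Gs\to\Ga)$ by definition.
\end{proof}

\section{The Poincar\'e resolution}\label{poincare}

We keep the notation $A=\Omega^*_{k[x]/k}$. Adjoin to $A$ a divided power variable $t$ of degree $0$:
\[
E=\Bigl(k[x]\langle t\rangle\xrightarrow{\ d\ }k[x]\langle t\rangle\,dx\Bigr),
\qquad d\bigl(t^{[n]}\bigr)=-t^{[n-1]}\,dx\quad(n\ge1).
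\]
The differential is $(\partial_x-\partial_t)\,dx$, where $\partial_t$ is the derivation $t^{[n]}\mapsto t^{[n-1]}$, so $E$ is a commutative dg $A$-algebra. Let $q\colon E\to k[x]$ be the map of dg $A$-algebras which kills $dx$ and all $t^{[n]}$ with $n\geq1$.

\begin{lemma}\label{res}
The map $q$ is a quasi-isomorphism, and it sends the cocycle $x+t$ to $x$. Moreover, $E$ is the union of dg $A$-submodules $0=E_{-1}\subset E_0\subset E_1\subset\cdots$ with $E_n/E_{n-1}\cong A$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Put $y=x+t$, so that $dy=0$. The elements $y^it^{[n]}$ form a $k$-basis of $k[x]\langle t\rangle$. The differential kills $y^i$, and it sends $y^it^{[n]}$ to $-y^it^{[n-1]}dx$ for $n\ge1$. So $H^1(E)=0$ and $H^0(E)=k[y]$, which $q$ maps isomorphically to $k[x]$. For the last assertion, take $E_n=\bigoplus_{m\le n}A\,t^{[m]}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
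By Lemma~\ref{res}, we may replace the $A$-algebra $k[x]$ by $E$.

(a) As a $B$-module, $B\otimes_AE$ is the colimit of the modules $M_n=B\otimes_AE_n$. We have $M_{-1}=0$, and there are cofibre sequences in $D(B)$
\[
M_{n-1}\longrightarrow M_n\longrightarrow B\otimes_AA=B.
\]
By induction, each $M_n$ is concentrated in degree $0$. These are therefore short exact sequences of ordinary $B$-modules, and they split because $B$ is free. Hence $B\otimes_AE\simeq\bigoplus_{n\ge0}B$ as a $B$-module. So $B\otimes_AE$ is an ordinary $B$-algebra, and it is faithfully flat.

(b) The inclusion $k[x]\to k[x]\langle t\rangle$ and the projection $E\to E/(dx)=k[x]\langle t\rangle$ are maps of commutative dg algebras which agree on $A$. They induce a map
\[
k[x]\otimes_AE\longrightarrow k[x]\langle t\rangle
\]
in $\CAlg_k$. As a map of $k[x]$-modules, it is the colimit of the maps
\[
k[x]\otimes_AE_n\longrightarrow\bigoplus_{m\le n}k[x]\,t^{[m]}.
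\]
These are equivalences by induction on $n$, since each graded piece is the identity $k[x]\otimes_AA=k[x]$. Finally, $x$ in the first factor maps to $x$. In the second factor, $x$ is represented by the cocycle $x+t\in E$, so it maps to $x+t$.
\end{proof}

\begin{remark}
For an animated $k$-algebra $R$ and an ordinary $k$-algebra $B$, Theorem~\ref{main} and adjunction give
\[
\Maps_{\CAlg_k}\bigl(\dR(R),B\bigr)\simeq\Maps_{\ARings_k}\bigl(R,\Ga^{\dR}(B)\bigr).
\]
The right side is the space of $B$-points of the de Rham stack of $\Spec R$, so that stack is recovered from the $E_\infty$-algebra $\dR(R)$. The proof in \cite{Mon22} also identifies $D_{\mathrm{qc}}(\Ga^{\dR})$ with a category of modules. That result is of independent interest, and we neither use nor reprove it.
\end{remark}

\begin{thebibliography}{Mon22}

\bibitem[Bha12]{Bha12} B.~Bhatt, \emph{$p$-adic derived de Rham cohomology}, arXiv:1204.6560.

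\bibitem[BL22]{BL22} B.~Bhatt and J.~Lurie, \emph{The prismatization of $p$-adic formal schemes}, arXiv:2201.06124.

\bibitem[BO78]{BO78} P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem[Dri18]{Dri18} V.~Drinfeld, \emph{A stacky approach to crystals}, arXiv:1810.11853.

\bibitem[Dri21]{Dri21} V.~Drinfeld, \emph{On a notion of ring groupoid}, arXiv:2104.07090.

\bibitem[Hol23]{Hol23} A.~Holeman, \emph{Derived $\delta$-rings and relative prismatic cohomology}, preprint, 2023.

\bibitem[LM21]{LM21} S.~Li and S.~Mondal, \emph{On endomorphisms of the de Rham cohomology functor}, arXiv:2109.04303.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[Lur11]{DAG8} J.~Lurie, \emph{Derived algebraic geometry VIII: Quasi-coherent sheaves and Tannaka duality theorems}, 2011.

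\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[MM]{MM} A.~Mathew and S.~Mondal, \emph{Affine stacks and derived rings}, preprint, \url{https://personal.math.ubc.ca/~smondal/papers/affinestacks.pdf}.

\bibitem[Mon22]{Mon22} S.~Mondal, \emph{Reconstruction of the stacky approach to de Rham cohomology}, arXiv:2202.07089.

\bibitem[Sah25]{Sah25} S.~Sahai, \emph{De Rham affineness of the Nygaard filtered prismatization in positive characteristic}, arXiv:2512.19348.

\bibitem[Tat57]{Tat57} J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

\bibitem[To\"e06]{Toe06} B.~To\"en, \emph{Champs affines}, Selecta Math. (N.S.) \textbf{12} (2006), 39--135.

\end{thebibliography}

\end{document}
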